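\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\begin{document}

\title{The maximum number of minimal connected dominating sets in chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many minimal connected dominating sets can an $n$-vertex chordal graph have?
Results of Golovach et al.\ from 2016 and 2020 place the answer between $\Omega(3^{n/3})$ and $O(1.4736^n)$.
We determine it for every $n$. For $n\ge 8$, it is the largest product of positive integers with sum $n-2$,
and so it is at most $3^{(n-2)/3}$.
The proof gives an algorithm that lists these sets in time $3^{n/3}n^{O(1)}$, which is optimal up to the polynomial factor.
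\end{abstract}

\section{Introduction}

We address a problem on connected domination in chordal graphs
that was left open by Golovach, Heggernes and Kratsch~\cite{bib-ghk}.
We first fix the terminology.
A graph is {\em chordal} if each of its cycles of length at least four has a chord.
A set $D$ of vertices is a {\em connected dominating set}
if it induces a connected subgraph and every vertex outside $D$ has a neighbor in $D$.
It is {\em minimal} if none of its proper subsets is a connected dominating set.

Moon and Moser~\cite{bib-moon} determined the maximum number of maximal independent sets in an $n$-vertex graph.
The corresponding problem for minimal connected dominating sets is far from solved.
The first bound of the form $O((2-\varepsilon)^n)$ is due to Lokshtanov, Pilipczuk and Saurabh~\cite{bib-lps}.
Abu-Khzam et al.~\cite{bib-afglm} proved the bound $O(1.9896^n)$ and constructed graphs with $\Omega(1.489^n)$ such sets.
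Golovach et al.~\cite{bib-ghk} found the rate of growth for strongly chordal, AT-free and distance-hereditary graphs,
where it is $3^{1/3}\approx 1.4422$.
For chordal graphs, they obtained the lower bound $\Omega(3^{n/3})$ and the upper bound $O(1.7159^n)$,
which leaves the following question.
\begin{question}
\label{quest}
What is the maximum number of minimal connected dominating sets in a chordal graph with $n$ vertices?
In particular, is it $O(3^{n/3})$?
\end{question}
\noindent Golovach, Heggernes, Kratsch and Saei~\cite{bib-ghks} reduced the upper bound to $O(1.4736^n)$.
To our knowledge, this is the best bound obtained so far.

We answer Question~\ref{quest} exactly.
Let $g(s)$ be the largest product of positive integers with sum $s$. That is, $g(0)=g(1)=1$ and, for $s\ge 2$,
$$g(s)=\begin{cases}
3^{s/3} & \mbox{if $s\equiv 0\pmod 3$,}\\
4\cdot 3^{(s-4)/3} & \mbox{if $s\equiv 1\pmod 3$,}\\
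2\cdot 3^{(s-2)/3} & \mbox{if $s\equiv 2\pmod 3$.}
\end{cases}$$
\begin{theorem}
\label{thm-main}
Every chordal graph with $n\ge 3$ vertices that is not complete
has at most $g(n-2)$ minimal connected dominating sets.
\end{theorem}
\noindent Proposition~\ref{prop-lower} shows that equality can hold for each $n\ge 3$.
The complete graph $K_n$ has $n$ minimal connected dominating sets.
Hence, the maximum in Question~\ref{quest} is $n$ for $n\le 7$ and $g(n-2)$ for $n\ge 8$.
The proof also improves the running time $O(1.4736^n)$ of the listing algorithm from~\cite{bib-ghks}.
\begin{theorem}
\label{thm-alg}
The minimal connected dominating sets of an $n$-vertex chordal graph
can be listed without repetitions in time $3^{n/3}n^{O(1)}$ and in polynomial space.
\end{theorem}

We adapt the method by which Cooper, Grzesik and Kr\'al'~\cite{bib-cgk}
found the optimal bound on clique transversals in chordal graphs with every edge in a $4$-clique.
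They process a tree-decomposition from its leaves.
A constraint that is not met at once is kept as a tuple of vertices, which shrinks and carries money depending on its size,
and the branches of the decomposition supply extra money.
Since we count transversals instead of constructing one, our accounts are multiplicative,
as in the measure and conquer analysis of Fomin et al.~\cite{bib-fgps}.

\section{Tree-decompositions and tuple systems}

By a {\em tree-decomposition} of a graph $G$, we mean a tree $T$
whose nodes $u$ correspond bijectively to the maximal cliques $V_u$ of $G$
such that, for each vertex $v$, the nodes $u$ with $v\in V_u$ induce a subtree $T_v$.
A graph has a tree-decomposition if and only if it is chordal,
and one can be found in polynomial time~\cite{bib-gavril}.
The next lemma is the chordal case of the description of connected dominating sets
as transversals of minimal separators, which is due to Kant\'e et al.~\cite{bib-klmn}.

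\begin{lemma}
\label{lm-sep}
Let $T$ be a tree-decomposition of a connected chordal graph $G$ that is not complete.
A set $D$ is a connected dominating set of $G$ if and only if it meets $V_u\cap V_{u'}$ for every edge $uu'$ of $T$.
\end{lemma}

\begin{proof}
Suppose that $D$ meets all these sets. As $T$ has at least two nodes, $D$ meets every maximal clique, so it is dominating.
The cliques $D\cap V_u$ and $D\cap V_{u'}$ intersect for every edge $uu'$, so $D$ induces a connected subgraph.

Suppose next that $D$ avoids $V_u\cap V_{u'}$.
Split the vertices $v\notin V_u\cap V_{u'}$ into two parts according to the component of $T-uu'$ that contains $T_v$.
No edge of $G$ joins the two parts, and both are non-empty since neither of $V_u$ and $V_{u'}$ contains the other.
If $D$ induces a connected subgraph, then it lies in one part and does not dominate the other.
\end{proof}

We will work with a structure that, unlike a chordal graph, lets us delete constraints freely.
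A {\em tuple system} consists of a finite set $X$ of vertices and a rooted tree
in which every node other than the root is associated with a subset of $X$.
These nodes are called {\em tuples}. We treat them as sets, although two tuples may have the same vertices.
The root is not a tuple and contains no vertex.
A tuple is {\em below} a node if it is a proper descendant of it. We require the following.
\begin{itemize}
\item[$(\star)$] If a vertex is contained in a tuple below a tuple $f$ but not in $f$,
then all tuples containing it are below $f$.
\end{itemize}
A {\em leaf} is a tuple with no children, and a leaf is {\em free} if it has a sibling.
A {\em transversal} is a subset of $X$ that meets every tuple.
A transversal $D$ is minimal if and only if each $v\in D$ has a {\em private} tuple, i.e., a tuple $e$ with $e\cap D=\{v\}$.

To {\em delete a vertex}, we remove it from $X$ and from all tuples.
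To {\em delete a tuple}, we remove its node and attach its children to its parent.
Both operations preserve $(\star)$, and the outcome of several deletions does not depend on their order.

\begin{proposition}
\label{prop-system}
Let $G$ be a connected chordal graph with $n$ vertices that is not complete.
There is a tuple system with $w\ge 1$ leaves and at most $n-w-1$ vertices
whose minimal transversals are the minimal connected dominating sets of $G$.
\end{proposition}

\begin{proof}
Root a tree-decomposition $T$ of $G$ at a node of degree one.
Associate each node $u$ that has a parent $u'$ with the set $V_u\cap V_{u'}$, and let $X$ be the union of these sets.
If a vertex $v$ is in a tuple below $u$ but not in the tuple of $u$,
then $T_v$ does not contain the edge $uu'$, and so it lies in the subtree rooted at $u$. This gives $(\star)$.
The claim on transversals follows from Lemma~\ref{lm-sep}.
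Finally, $T$ has $w+1$ nodes of degree one.
The clique of each of them contains a vertex that is in no other maximal clique, and this vertex is not in $X$.
\end{proof}

Two vertices are {\em comparable} if one of them belongs to every tuple that contains the other.
A minimal transversal never contains two comparable vertices.
The {\em stem} of a tuple $f$ is the longest sequence of tuples $f=f_0,f_1,\ldots,f_r$
such that $f_i$ is the only child of $f_{i+1}$ for every $i<r$.
Thus, $f_r$ either has a sibling or is the only child of the root.

\begin{lemma}
\label{lm-stem}
Let $x$ and $y$ be vertices of a tuple $f$ that belong to the same tuples below $f$.
If $x$ and $y$ are not comparable, then every tuple of the stem of $f$ contains both of them,
and the last tuple of the stem has a sibling.
\end{lemma}

\begin{proof}
Suppose that $f_i$ is the first tuple of the stem that misses one of the two vertices, say $x$.
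By $(\star)$, each tuple containing $x$ is one of $f_0,\ldots,f_{i-1}$ or is below $f$.
So it also contains $y$, which is impossible.
If the last tuple of the stem had no sibling, then every tuple would be in the stem or below $f$,
and $x$ and $y$ would belong to the same tuples.
\end{proof}

In particular, if a tuple system has only one leaf, then any two vertices of the leaf are comparable,
and every minimal transversal contains exactly one of its vertices.

\section{Minimal transversals in tuple systems}

We design a recursive algorithm that finds all minimal transversals of a tuple system $H$.
An {\em option} is a pair of disjoint sets $S$ and $Y$ of vertices, not both empty.
We say that the option {\em selects} $S$ and {\em discards} $Y$.
Its {\em outcome} is obtained from $H$ by deleting all tuples that meet $S$ and all vertices of $S\cup Y$.
A minimal transversal $D$ is {\em consistent} with the option if $S\subseteq D$ and $D\cap Y=\emptyset$.
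In that case, $D\setminus S$ is a minimal transversal of the outcome,
since the private tuples of its vertices avoid $S$.
A list of options is {\em complete} if every minimal transversal is consistent with at least one of them.

We bound the size of the recursion by assigning a value to each system.
Set $\alpha=3^{1/3}$ and $\gamma=1.014$.
Let $w$ be the number of leaves of $H$, and let $t$ be the number of free leaves with at most three vertices.
The {\em value} of $H$ is
$$\Phi(H)=c_w\,\alpha^{|X|}\,\gamma^{-t},\qquad\mbox{where $c_0=c_1=1$ and $c_w=\frac43\,\alpha^{w-2}$ for $w\ge 2$.}$$
Each leaf beyond the second thus carries as much money as a vertex.
In Proposition~\ref{prop-system}, this money comes from the vertices of $G$ that are not in $X$.
The small discount on free triples is needed for Rule C1 below.
Since $t\le w$, and $t=0$ if $w\le 1$, we always have $\Phi(H)\ge 1$.

The {\em price} of an option is the value of its outcome divided by $\Phi(H)$,
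and the price of a list is the sum of the prices of its options.
We will use the constants
$$\eta=\gamma^2/\alpha<0.71292,\qquad \eta'=3\gamma^2/4<0.77115,\qquad \sigma=\alpha^{-1}+\alpha^{-2}<1.17412.$$

\begin{lemma}
\label{lm-delete}
Deleting a vertex multiplies the value by at most $\alpha^{-1}$, and deleting a tuple does not increase it.
Deleting a free leaf multiplies the value by at most $\eta$ if $w\ge 3$, and by at most $\eta'$ if $w=2$.
\end{lemma}

\begin{proof}
Deleting a vertex preserves $w$ and does not decrease $t$.
Deleting a tuple that is not a free leaf preserves $\max\{w,1\}$,
and all free leaves remain free, so $t$ does not decrease.
Deleting a free leaf decreases $w$ by one.
It decreases $t$ by at most two, because apart from the deleted leaf only its sibling, if unique, can cease to be a free leaf.
\end{proof}

The number of leaves never grows, and $\eta<\eta'$.
Hence, if the deletions made by an option can be ordered so that $j\ge 1$ of the tuples are free leaves when deleted,
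then the option has price at most $\alpha^{-|S\cup Y|}\eta^{j-1}\eta'$.

\begin{lemma}
\label{lm-pair}
If a leaf $e$ has exactly two vertices, then there is a complete list of two options with price at most $2\alpha^{-2}$.
If $e$ is free and $w\ge 3$, then there is one with price at most $\sigma\eta$.
\end{lemma}

\begin{proof}
Let $e=\{a,a'\}$. Suppose first that $e$ is free or that $a$ and $a'$ are not comparable.
One option selects $a$, and the other selects $a'$ and discards $a$.
Each of them deletes a free leaf. This is clear if $e$ is free.
Otherwise, Lemma~\ref{lm-stem} shows that the whole stem of $e$ is deleted, and its last tuple is a free leaf if deleted last.
So the price is at most $\sigma\eta'<0.906<2\alpha^{-2}$, and it is at most $\sigma\eta$ if $e$ is free and $w\ge 3$.

In the remaining case, $a$ and $a'$ are comparable.
Each option selects one of them and discards the other, and the price is at most $2\alpha^{-2}$.
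\end{proof}

A call of the algorithm is {\em terminal} if the system has no tuples or has an empty tuple.
In the first case the only minimal transversal is the empty set, and in the second there is none.
Any other call follows the first applicable rule among those given in the next three subsections.
Every rule except Rule A1 gives a complete list of options with price at most one,
and the algorithm recurses on the outcome of each option.

We use two abbreviations.
To {\em isolate} a vertex $v$ in a tuple $e$ is to select $v$ and discard the rest of $e$.
A minimal transversal containing $v$ is consistent with isolating $v$ in its private tuple.
To {\em drop} a vertex $v$ from a leaf $e$ with three vertices is to discard $v$
and then apply Lemma~\ref{lm-pair} to what remains of $e$.
This gives two options that cover all minimal transversals avoiding $v$.
Their total price is at most $2\alpha^{-3}$, and it is at most $\alpha^{-1}\sigma\eta$ if $e$ is free and $w\ge 3$.

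\subsection{Basic rules}

\begin{description}
\item[Rule A1.] If a tuple contains another tuple, delete the former and recurse.
  The transversals do not change and the value does not increase.
\item[Rule A2.] If a leaf has a single vertex, select it. The price is at most $\alpha^{-1}$.
\item[Rule A3.] If a leaf has two vertices, apply Lemma~\ref{lm-pair}. The price is at most $2\alpha^{-2}<1$.
\item[Rule A4.] If a vertex $v$ is in exactly one tuple $e$ and $|e|\ge 4$, isolate $v$ in $e$ or discard $v$.
  The price is at most $\alpha^{-4}+\alpha^{-1}<0.925$.
\item[Rule A5.] If a vertex $v$ is in exactly one tuple $e$, and $e$ is a leaf with three vertices,
  isolate $v$ in $e$ or drop $v$ from $e$. The price is at most $\alpha^{-3}+2\alpha^{-3}=1$.
\end{description}

Suppose that none of these rules applies.
Choose a node $p$, possibly the root, whose children $e_1,\ldots,e_k$ are all leaves, where $k\ge 1$.
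Each $e_i$ has at least three vertices.
Call a vertex {\em short} if it is in some $e_i$ but not in $p$.
Every $e_i$ has a short vertex, because Rule A1 does not apply.
By $(\star)$, a short vertex $v$ is in no tuple other than $e_1,\ldots,e_k$.
Let $d(v)$ be the number of tuples that contain it.
Since Rules A4 and A5 do not apply, $d(v)\ge 2$.
Hence, $k\ge 2$ and all the leaves $e_i$ are free.
Selecting $v$ deletes $\min\{d(v),k-1\}$ free leaves one after another.

The next three rules apply only if $k\ge 3$. Note that $w\ge 3$ in this case.
\begin{description}
\item[Rule B1.] If $k\ge 4$ and a short vertex $v$ has $d(v)\ge 3$, select $v$ or discard $v$.
  The price is at most $\alpha^{-1}\eta^2\eta'+\alpha^{-1}<0.966$.
\item[Rule B2.] If some $e_i$ has three vertices, let $v$ be a short vertex of $e_i$.
  Select $v$ or drop $v$ from $e_i$.
  The price is at most $\alpha^{-1}\eta\eta'+\alpha^{-1}\sigma\eta<0.962$.
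\item[Rule B3.] If a short vertex $v$ has $d(v)=2$, isolate $v$ in one of its two tuples or discard $v$.
  Both tuples have at least four vertices, so the price is at most $2\alpha^{-4}\eta\eta'+\alpha^{-1}<0.948$.
\end{description}

If none of the rules given so far applies, then the following holds:
\begin{itemize}
\item $k\in\{2,3\}$, and every short vertex belongs to all of $e_1,\ldots,e_k$,
\item if $k=3$, then each $e_i$ has at least four vertices, and
\item $p$ is a tuple, and it contains every vertex that is in some but not all of $e_1,\ldots,e_k$.
\end{itemize}
For the last property, note that such vertices are not short, and that one exists since $e_1\not\subseteq e_2$.
We fix a short vertex $v$ and distinguish whether the system has a leaf other than $e_1,\ldots,e_k$.

\subsection{Systems with a further leaf}

In this subsection, we assume that $w>k$. In particular, $w\ge 3$.

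\begin{description}
\item[Rule C1.] If each $e_i$ has at least four vertices, isolate $v$ in one of $e_1,\ldots,e_k$ or discard $v$.
\end{description}
Let $j$ be the number of the leaves $e_i$ with exactly four vertices.
Discarding $v$ increases $t$ by $j$.
Deleting $e_1,\ldots,e_k$ does not decrease $t$, and it leaves a system with $w-k+1\ge 2$ leaves.
So the price is at most
$$\alpha^{-1}\gamma^{-j}+\alpha^{1-k}\left(j\alpha^{-4}+(k-j)\alpha^{-5}\right).$$
If $j=k$, this is less than $0.995$ for $k=2$ and less than $0.999$ for $k=3$.
If $j<k$, it is at most $\alpha^{-1}+\alpha^{-5}+\alpha^{-6}<0.965$ for $k=2$,
and at most $\alpha^{-1}+2\alpha^{-6}+\alpha^{-7}<0.993$ for $k=3$.

If Rule C1 does not apply, then $k=2$, and we may assume that $e_1=\{v,a,a'\}$.
\begin{description}
\item[Rule C2.] If $|e_2|\ge 4$, isolate $v$ in $e_1$, isolate $v$ in $e_2$, or drop $v$ from $e_1$.
  The price is at most $(\alpha^{-3}+\alpha^{-4})\eta+\alpha^{-1}\sigma\eta<0.983$.
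\item[Rule C3.] If $e_1\cap e_2$ contains a vertex $v'\ne v$, select $v$ and discard $v'$, or drop $v$ from $e_1$.
  The list is complete since $v$ and $v'$ are comparable.
  The price is at most $\alpha^{-2}\eta+\alpha^{-1}\sigma\eta<0.924$.
\item[Rule C4.] If $a$ and $a'$ are comparable, select one of them and discard the other, or isolate $v$ in $e_1$.
  Each of the three options deletes $e_1$, so the price is at most $(2\alpha^{-2}+\alpha^{-3})\eta<0.924$.
\end{description}

In the remaining case, $e_2=\{v,b,b'\}$ and the vertices $a$, $a'$, $b$ and $b'$ are distinct.
The vertices $a$ and $a'$ belong to $p$ and are not comparable.
By Lemma~\ref{lm-stem}, they belong to every tuple of the stem of $p$, and the last tuple of this stem has a sibling.
\begin{description}
\item[Rule C5.] One option isolates $v$ in $e_1$. Six further options combine one of the two choices
  \begin{itemize}
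  \item select $a$;
  \item select $a'$ and discard $a$
  \end{itemize}
  with one of the three choices
  \begin{itemize}
  \item select $b$ and discard $v$;
  \item select $b'$ and discard $b$ and $v$;
  \item select $v$ and discard $b$ and $b'$.
  \end{itemize}
\end{description}
A minimal transversal that meets both $\{a,a'\}$ and $\{b,b'\}$ avoids $v$, since $v$ would have no private tuple.
So the list is complete.
Each of the six options deletes $e_1$, $e_2$ and the whole stem of $p$.
If they are deleted in this order, then $e_1$ and the last tuple of the stem are free leaves when deleted.
Hence, the price is at most
$$\alpha^{-3}\eta+\sigma\left(\alpha^{-2}+2\alpha^{-3}\right)\eta\eta'<0.979.$$

\subsection{Systems with no further leaf}

We now assume that $w=k$.
Every tuple has a leaf below it or is a leaf itself, so the tuples other than $e_1,\ldots,e_k$ form the stem of $p$.

Suppose first that $k=3$. Then $t=0$, and deleting $e_1$, $e_2$ and $e_3$ multiplies the value by $c_1/c_3=3/(4\alpha)$.
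\begin{description}
\item[Rule D1.] If $e_1\cap e_2\cap e_3$ contains a vertex $v'\ne v$, select $v$ and discard $v'$, or discard $v$.
  The vertices $v$ and $v'$ are comparable, and the price is at most $\frac34\alpha^{-3}+\alpha^{-1}<0.944$.
\item[Rule D2.] Otherwise, discard $v$, or select $v$ and isolate one of the vertices of $p$ in $p$.
\end{description}
The list in Rule D2 is complete because $p$ is the only leaf once $v$ is selected.
The three sets $e_i\setminus\{v\}$ are subsets of $p$, each has at least three vertices, and no vertex is in all of them.
Hence, $|p|\ge 5$.
Since $s\alpha^{-s}$ is decreasing for $s\ge 3$, the price is at most
$$\alpha^{-1}+\frac34\,\alpha^{-2}\,|p|\,\alpha^{-|p|}\le\alpha^{-1}+\frac{15}4\,\alpha^{-7}<0.983.$$

Suppose next that $k=2$, and let $f$ be the only child of the root.
By $(\star)$, a vertex of $f$ that is in some tuple is also in all tuples above that tuple.
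Rules D3 and D4 deal with the case that $f$ has a vertex $z$ that is in no other tuple.
Note that $|f|\le 3$ in this case, since Rule A4 does not apply.
\begin{description}
\item[Rule D3.] If any two vertices of $f$ are comparable, isolate one of the vertices of $f$ in $f$.
  The price is at most $|f|\,\alpha^{-|f|}\le 1$.
\item[Rule D4.] Otherwise, $f=\{z,y,y'\}$, where $y$ and $y'$ are not comparable.
  Select $y$ and discard $z$, isolate $y'$ in $f$, or isolate $z$ in $f$.
\end{description}
The list in Rule D4 is complete because $z$ is comparable with both $y$ and $y'$.
If $y$ were in no leaf, then the tuples containing it would form an upper segment of the stem of $p$.
The tuples containing $y'$ either form such a segment or include the whole stem, so $y$ and $y'$ would be comparable.
Hence, $y$ is in a free leaf, and so is $y'$ by symmetry.
The price is therefore at most $(\alpha^{-2}+\alpha^{-3})\eta'+\alpha^{-3}<0.962$.

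It remains to consider the case that every vertex of $f$ is in another tuple.
If $f\ne p$, then $f$ has a vertex that is not in its only child, as Rule A1 does not apply, and this vertex is in no other tuple.
So $f=p$. The system thus has just the three tuples $p$, $e_1$ and $e_2$, and no vertex is in exactly one of them.
\begin{description}
\item[Rule D5.] For each minimal transversal, take the option that selects it and discards all other vertices.
\end{description}
Each outcome has value one, so we must show that the number $M$ of minimal transversals is at most $\Phi(H)$.
Let $s=|X|$, and note that $s\ge 4$.
Let $s_0$ be the number of vertices in all three tuples,
and let $s_1$, $s_2$ and $s_3$ be the sizes of the three classes of vertices that are in exactly two of them.
A minimal transversal consists of one vertex of the first kind or of two vertices from different classes. Hence,
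$$M=s_0+s_1s_2+s_1s_3+s_2s_3\le s_0+\frac{(s-s_0)^2}3\le\frac{s^2}3,$$
and $M=s^2/3$ only if $s_0=0$ and $s_1=s_2=s_3=s/3$.

On the other hand, $\Phi(H)\ge\frac43\alpha^s\gamma^{-2}$.
For $s=4,5,6,7$, this lower bound exceeds $5.6$, $8.09$, $11.6$ and $16.8$, respectively.
For $s\ge 7$, it grows faster than $s^2/3$, because $(8/7)^2<\alpha$.
So $M\le\Phi(H)$ unless $s=6$ and $M=12$.
In that case, both leaves have four vertices, so $t=0$ and $\Phi(H)=12$.

Some rule now applies to every call that is not terminal, and we can bound the size of the recursion.

\begin{theorem}
\label{thm-system}
The algorithm makes at most $\Phi(H)$ terminal calls on a tuple system $H$.
Every minimal transversal of $H$ is the set of vertices selected on the way to one of them.
In particular, $H$ has at most $\Phi(H)$ minimal transversals.
\end{theorem}

\begin{proof}
We use induction on the number of vertices plus the number of tuples.
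The statement holds if the call on $H$ is terminal, since $\Phi(H)\ge 1$.
Otherwise, the algorithm recurses on smaller systems whose values sum to at most $\Phi(H)$, which gives the first claim.
The second claim holds because Rule A1 preserves the transversals and all the other rules give complete lists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
A disconnected graph has no connected dominating set.
For a connected graph, consider the system $H$ given by Proposition~\ref{prop-system}.
If $w\ge 2$, then Theorem~\ref{thm-system} bounds the number of its minimal transversals by
$$\Phi(H)\le\frac43\,\alpha^{w-2}\,\alpha^{n-w-1}=\frac43\,\alpha^{n-3}\le g(n-2).$$
Here $n\ge 4$, and the last inequality follows from the formula for $g$, since $\frac43\le\alpha$ and $\frac43\alpha\le 2$.

If $w=1$, then $|X|\le n-2$.
It suffices to show that a system with $s$ vertices and at most one leaf has at most $g(s)$ minimal transversals.
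This is clear if the system has no tuples or its leaf $e$ is empty.
Otherwise, every minimal transversal is consistent with isolating one of the vertices of $e$ in $e$,
and each outcome again has at most one leaf.
By induction on $s$, there are at most $|e|\,g(s-|e|)\le g(s)$ minimal transversals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-alg}]
Complete graphs and disconnected graphs are trivial.
For any other chordal graph, run the algorithm on the system $H$ given by Proposition~\ref{prop-system}.
Since $\Phi(H)\le\alpha^{n-2}$, there are at most $3^{n/3}$ terminal calls.
The recursion has depth at most $2n$, and every rule can be recognized and carried out in polynomial time.
At a terminal call, let $D$ be the set of vertices selected so far.
Output $D$ if it is a minimal transversal of $H$ and
each option taken on the way was the first one in its list that is consistent with the remaining part of $D$.
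Every minimal transversal is then output exactly once.
\end{proof}

\section{Lower bound}

It remains to show that Theorem~\ref{thm-main} cannot be improved for any $n$.
We use the construction given in~\cite{bib-ghk} for $n\equiv 2\pmod 3$, with the sizes of its parts adjusted to $n$.

\begin{proposition}
\label{prop-lower}
For every $n\ge 3$, some $n$-vertex chordal graph that is not complete
has exactly $g(n-2)$ minimal connected dominating sets.
\end{proposition}

\begin{proof}
Choose positive integers $n_1,\ldots,n_r$ with sum $n-2$ and product $g(n-2)$.
Let $A_0,\ldots,A_{r+1}$ be disjoint sets with $|A_0|=|A_{r+1}|=1$ and $|A_i|=n_i$ for $1\le i\le r$.
Join two vertices if they are in the same set or in consecutive sets.
The resulting graph is connected and is not complete.
Its maximal cliques are the sets $A_i\cup A_{i+1}$, $0\le i\le r$.
Placed on a path in this order, they form a tree-decomposition, so the graph is chordal.
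The intersections of consecutive cliques are $A_1,\ldots,A_r$.
By Lemma~\ref{lm-sep}, the minimal connected dominating sets are the sets formed by one vertex from each of $A_1,\ldots,A_r$,
and there are $g(n-2)$ of them.
\end{proof}

\end{document}
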